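\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Restricted projections, two directions at a time]{Restricted families of projections in $\R^{3}$, two directions at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orponen proved that if $B \subset \R^{3}$ is analytic and $\dim B = s > 1$, then the projection of $B$ onto almost every plane of a curved one-parameter family has Hausdorff dimension at least $\sigma(s) > 1$. This note gives a short elementary proof, with $\sigma(s) = (1+s)/2$. It rests on the fact that the planes intersect pairwise in a two-parameter family of lines. The same idea proves Orponen's companion theorem on projections onto lines, with an explicit bound and for all non-degenerate curves.
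\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much of the dimension of a set in $\R^{3}$ survives a typical projection, if the direction may only move along a curve? When all directions are allowed, the answer is due to J.~Marstrand \cite{Mar} and P.~Mattila \cite{Mat}: the projection of an analytic set $B$ onto almost every $m$-dimensional subspace has Hausdorff dimension $\min\{\dim B,m\}$. For a curve of directions this can fail. For example, projecting a plane along any direction inside it produces a line. K.~F\"assler and T.~Orponen \cite{FO} ruled out such examples by a curvature condition.

\begin{definition}[Non-degenerate families]
Let $J \subset \R$ be an open interval. A $\cC^{3}$-curve $\gamma \colon J \to S^{2}$ is \emph{non-degenerate} if
\begin{equation}\label{curvature}
\det(\gamma(\theta),\dot\gamma(\theta),\ddot\gamma(\theta)) \neq 0, \qquad \theta \in J.
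\end{equation}
Given such a curve, $\rho_{\theta}$ is the orthogonal projection onto the line $\spa(\gamma(\theta))$, and $\pi_{\theta}$ is the orthogonal projection onto the plane $\gamma(\theta)^{\perp}$.
\end{definition}

Fix a non-degenerate curve. R.~Kaufman's energy method \cite{Ka} shows that $\dim \pi_{\theta}(B) \geq \min\{\dim B,1\}$ and $\dim \rho_{\theta}(B) \geq \min\{\dim B,1/2\}$ for almost every $\theta$, see \cite{JJLL,FO}. Orponen showed that both thresholds can be passed.

\begin{thm}[Orponen \cite{Or}]\label{orponen}
Let $B \subset \R^{3}$ be analytic, and write $s = \dim B$.
\begin{itemize}
\item[(a)] If $s > 1$, then $\dim \pi_{\theta}(B) \geq \sigma(s) > 1$ for almost every $\theta$.
\item[(b)] If $s > 1/2$ and $\gamma(\theta) = 2^{-1/2}(\cos\theta,\sin\theta,1)$, then $\dim \rho_{\theta}(B) \geq \tilde\sigma(s) > 1/2$ for almost every $\theta$.
\end{itemize}
\end{thm}

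Part (a) is the main result of \cite{Or}. The proofs there use pigeonholing to find two or three thickened cones whose intersection carries much mass, and two long appendices then analyse such intersections.

Much more is known today. D.~and R.~Oberlin \cite{OO} used Fourier restriction to obtain bounds which give (a) for $s > 4/3$. When $\gamma$ is a circle, Orponen and L.~Venieri \cite{OV} proved (a) with $\sigma(s) = \min\{s,1+s/3\}$, using Marstrand's three circles lemma. T.~Harris \cite{Ha} treated general curves by decoupling. The sharp value $\sigma(s) = \min\{s,2\}$ was reached, also by decoupling, by Gan, Guo, Guth, Harris, Maldague and Wang \cite{GGGHMW}. J.~Liu \cite{Li} recently obtained it without Fourier analysis, for sets whose projection onto some plane has dimension at most one. For lines, the sharp value is $\min\{s,1\}$. This is due to K\"aenm\"aki, Orponen and Venieri \cite{KOV} for circles, and to Pramanik, Yang and Zahl \cite{PYZ} and Gan, Guth and Maldague \cite{GGM} in general. These proofs rely on Wolff-type tangency bounds or on decoupling.

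The purpose of this note is to prove Theorem \ref{orponen} without any of these tools, in the following form. The exponents are weaker than the sharp ones just quoted; the contribution is the proof.

\begin{thm}\label{main}
If $B \subset \R^{3}$ is analytic and $\dim B = s > 1$, then
\[ \dim \pi_{\theta}(B) \geq \frac{1+s}{2} \quad \text{for a.e. } \theta \in J. \]
\end{thm}

The result for lines needs no special choice of $\gamma$.

\begin{thm}\label{main2}
If $B \subset \R^{3}$ is analytic and $\dim B = s > 1/2$, then
\[ \dim \rho_{\theta}(B) \geq \min\left\{\frac{1+s}{3},1\right\} \quad \text{for a.e. } \theta \in J. \]
\end{thm}

Here is why the cones disappear. As in \cite{Or}, one counts triples $x,y,z \in B$ such that $\pi_{\theta}(x) \approx \pi_{\theta}(y)$ and $\pi_{\phi}(x) \approx \pi_{\phi}(z)$. If $y,z$ are fixed and $\theta,\phi$ are left free, then $x$ ranges over an intersection of two cones. If the directions are fixed first, then $x$ lies in two tubes, and hence in a small ball. The tubes meet only if $y - z$ is nearly orthogonal to $\gamma(\theta) \times \gamma(\phi)$. By curvature, the directions of these cross products fill a two-dimensional part of the sphere. So the average over $(\theta,\phi)$ is the same as in the unrestricted projection theorem.

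Apart from basic measure theory and the area formula, the only result used without proof is Frostman's lemma \cite[Appendix B]{BP}: if $B$ is analytic and $0 < t < \dim B$, then some Borel probability measure $\mu$ with compact support in $B$ satisfies
\begin{equation}\label{frostman}
\mu(B(x,r)) \lesssim r^{t}, \qquad x \in \R^{3},\ r > 0.
\end{equation}
Summing over dyadic annuli shows that the energies
\[ \cE_{u}(\mu) := \iint |y-z|^{-u} \, d\mu y \, d\mu z, \qquad 0 < u < t, \]
are then finite.

Theorem \ref{main} is proved in Section \ref{planes}, and Theorem \ref{main2} in Section \ref{lines}. Appendix \ref{appendix} contains the Jacobian computation used in both.

The notation $a \lesssim b$ means $a \leq Cb$, where $C$ may depend on the curve, the parameter interval, the measure and the exponents, but on nothing else. In particular, it never depends on the scale $\delta \in (0,1)$. If $a \lesssim b \lesssim a$, we write $a \sim b$. The length of a set $H \subset \R$ is $|H|$, and $\cH^{2}$ is surface measure on $S^{2}$. Integrals over the sphere are computed by Archimedes' formula
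\begin{equation}\label{archimedes}
\int_{S^{2}} F(v \cdot e) \, d\cH^{2}e = \frac{2\pi}{|v|}\int_{-|v|}^{|v|} F(u) \, du, \qquad v \neq 0.
\end{equation}

\section{Acknowledgements}

Several ideas below are borrowed. Counting tubes of separated directions through a common point is the strategy of \cite{Or} and \cite{OV}, which are the closest earlier works. Lemma \ref{reduction} is a standard reduction, and versions of it appear in \cite{KOV,OV}. The averages over $S^{2}$ are those of Kaufman \cite{Ka} and Mattila \cite{Mat}. The auxiliary projections $\tilde\pi_{\theta}$ of Section \ref{lines} and the splitting into transversal and tangential pairs are taken from \cite{Or}, which also contains a version of Lemma \ref{transversal}. Both lemmas are proved here in full. Finally, \eqref{twoTubes} and \eqref{CS} are counting analogues of the submodularity of entropy. For an earlier use of submodularity in projection theory, see B\'enard, He and Zhang \cite[Lemma 7.10]{BHZ}.

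\section{Projections onto planes}\label{planes}

All that is needed about the curve is contained in the next lemma, which is proved in Appendix \ref{appendix}. Part (iii) is recorded for use in Section \ref{lines}.

\begin{lemma}[Chord lemma]\label{chord}
Let $\gamma \colon J \to S^{2}$ be a $\cC^{2}$-curve satisfying \eqref{curvature}. Every point of $J$ is interior to a compact interval $I \subset J$, $|I| \leq 1$, with the following properties.
\begin{itemize}
\item[(i)] $|\gamma(\theta) \times \gamma(\phi)| \sim |\theta - \phi|$ for $\theta,\phi \in I$.
\item[(ii)] For $\theta \neq \phi$, let $n(\theta,\phi)$ be the unit vector in the direction of $\gamma(\theta) \times \gamma(\phi)$. Then, for all Borel functions $g \colon S^{2} \to [0,\infty]$,
\[ \iint_{I^{2}} g(n(\theta,\phi)) \, |\theta - \phi| \, d\theta \, d\phi \lesssim \int_{S^{2}} g \, d\cH^{2}. \]
\item[(iii)] $\min_{I}|v \cdot \gamma| + \min_{I}|v \cdot \dot\gamma| + \min_{I}|v \cdot \ddot\gamma| \gtrsim |v|$ for $v \in \R^{3}$.
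\end{itemize}
\end{lemma}

Countably many such intervals cover $J$, so it is enough to work on one of them. The sine of the angle between two lines obeys the triangle inequality. Applied to the lines spanned by $\gamma(\theta)$, $w$ and $\gamma(\phi)$, this and (i) give
\begin{equation}\label{angle}
|\theta - \phi| \, |w| \lesssim |\pi_{\theta}(w)| + |\pi_{\phi}(w)|, \qquad w \in \R^{3},\ \theta,\phi \in I.
\end{equation}

The next lemma reduces both theorems to estimates at a single scale.

\begin{lemma}\label{reduction}
Let $(p_{\theta})$ be either $(\pi_{\theta})$ or $(\rho_{\theta})$, let $\mu$ be a compactly supported Borel probability measure on $\R^{3}$, and let $\sigma > 0$. Define the set of heavy directions at $x$ by
\[ H_{\delta}(x) := \{\theta \in I : \mu(\{y : |p_{\theta}(y-x)| \leq \delta\}) > \delta^{\sigma}\}. \]
If $\int |H_{\delta}(x)| \, d\mu x \lesssim \delta^{\epsilon}$ for some $\epsilon > 0$ and all $\delta \in (0,1)$, then $\dim p_{\theta}(\spt\mu) \geq \sigma$ for almost every $\theta \in I$.
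\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, almost every pair $(x,\theta)$ satisfies $\theta \in H_{2^{-k}}(x)$ for only finitely many $k$. So, for almost every $\theta$, there are $k_{0}$ and a compact set $K \subset \spt\mu$ with $\mu(K) > 0$ such that $\theta \notin H_{2^{-k}}(x)$ for all $x \in K$ and $k \geq k_{0}$. Every small enough set $U$ meeting $p_{\theta}(K)$ then satisfies $\mu(p_{\theta}^{-1}(U)) \leq (2\diam U)^{\sigma}$. Summing over a cover shows that $p_{\theta}(K)$ has positive $\sigma$-dimensional Hausdorff measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $1 < t < s$ and $0 < \sigma < (1+t)/2$, and let $\mu$ be as in \eqref{frostman}. Consider the tubes
\[ T_{\theta}(x) := \{y : |\pi_{\theta}(y-x)| \leq \delta\}, \]
and note that $y \in T_{\theta}(x)$ if and only if $x \in T_{\theta}(y)$.

Let $\theta,\phi \in I$ be distinct. By \eqref{angle}, the set $T_{\theta}(y) \cap T_{\phi}(z)$ has diameter $\lesssim \delta/|\theta - \phi|$. If it contains a point $x$, then
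\[ |(y-z) \cdot n(\theta,\phi)| \leq |\pi_{\theta}(y-x)| + |\pi_{\phi}(x-z)| \leq 2\delta, \]
because $n(\theta,\phi)$ lies in both $\gamma(\theta)^{\perp}$ and $\gamma(\phi)^{\perp}$. Hence, by Fubini's theorem and \eqref{frostman},
\begin{equation}\label{twoTubes}
\begin{split}
&\int \mu(T_{\theta}(x)) \, \mu(T_{\phi}(x)) \, d\mu x = \iint \mu(T_{\theta}(y) \cap T_{\phi}(z)) \, d\mu y \, d\mu z\\
&\qquad \lesssim \frac{\delta^{t}}{|\theta - \phi|^{t}} \, (\mu \times \mu)(\{(y,z) : |(y-z) \cdot n(\theta,\phi)| \leq 2\delta\}).
\end{split}
\end{equation}
Multiply by $|\theta - \phi|^{t+1}$ and integrate over $I^{2}$. Lemma \ref{chord}(ii) and \eqref{archimedes} give
\begin{align*}
Q &:= \int \iint_{I^{2}} |\theta - \phi|^{t+1} \mu(T_{\theta}(x)) \, \mu(T_{\phi}(x)) \, d\theta \, d\phi \, d\mu x\\
&\lesssim \delta^{t} \iint \cH^{2}(\{e \in S^{2} : |(y-z) \cdot e| \leq 2\delta\}) \, d\mu y \, d\mu z\\
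&\lesssim \delta^{t+1}\cE_{1}(\mu) \lesssim \delta^{t+1}.
\end{align*}
The last step uses $t > 1$.

For a lower bound on $Q$, observe that every Borel set $H \subset I$ satisfies
\begin{equation}\label{spread}
\iint_{H^{2}} |\theta - \phi|^{q} \, d\theta \, d\phi \gtrsim |H|^{q+2}, \qquad q > 0.
\end{equation}
Indeed, at least half of $H$ lies at distance $\geq |H|/4$ from any given point. Taking $H = H_{\delta}(x)$ yields
\[ Q \gtrsim \delta^{2\sigma}\int |H_{\delta}(x)|^{t+3} \, d\mu x. \]
The two bounds and H\"older's inequality show that
\[ \int |H_{\delta}(x)| \, d\mu x \lesssim \delta^{(1+t-2\sigma)/(t+3)}. \]
The exponent is positive, so Lemma \ref{reduction} gives $\dim \pi_{\theta}(B) \geq \sigma$ for almost every $\theta \in I$. Let $t \nearrow s$ and $\sigma \nearrow (1+s)/2$ along a sequence.
\end{proof}

\section{Projections onto lines}\label{lines}

For $\rho_{\theta}$, the tubes are replaced by slabs. Kaufman's method stops at $1/2$ because the function $\theta \mapsto v \cdot \gamma(\theta)$ has a double zero when $v$ is parallel to
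\[ \eta(\theta) := \frac{\gamma(\theta) \times \dot\gamma(\theta)}{|\gamma(\theta) \times \dot\gamma(\theta)|}. \]
We therefore split the slab through $x$ in two. The \emph{transversal} part, away from the line $x + \spa(\eta(\theta))$, is handled one direction at a time. The \emph{tangential} part resembles a tube around that line, and is handled two directions at a time, as above.

The curve $\eta$ is $\cC^{2}$ and satisfies \eqref{curvature}. To check this classical fact, write $b = \gamma \times \dot\gamma$ and $d = \det(\gamma,\dot\gamma,\ddot\gamma)$. Since $\dot b = \gamma \times \ddot\gamma$, the identity
\begin{equation}\label{cross}
(u \times v) \times (u \times w) = \det(u,v,w) \, u
\end{equation}
gives $b \times \dot b = d\,\gamma$. Also $\gamma \cdot \ddot b = d$, so
\[ \det(\eta,\dot\eta,\ddot\eta) = |b|^{-3}\det(b,\dot b,\ddot b) = |b|^{-3}d^{2} \neq 0. \]
The conclusions of Lemma \ref{chord} pass to subintervals, so we may assume that they hold on $I$ for both $\gamma$ and $\eta$. Let $\tilde\pi_{\theta}$ be the orthogonal projection onto $\eta(\theta)^{\perp} = \spa\{\gamma(\theta),\dot\gamma(\theta)\}$, and let $\tilde n(\theta,\phi)$ be the unit vector in the direction of $\eta(\theta) \times \eta(\phi)$. Then \eqref{angle} also holds for $\tilde\pi_{\theta}$.

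\begin{proof}[Proof of Theorem \ref{main2}]
Fix $1/2 < t < \min\{s,2\}$ and $0 < \sigma < \beta := (1+t)/3$. Frostman's lemma, with an exponent in $(t,s)$, gives a probability measure $\mu$ with compact support in $B$ such that $\cE_{t}(\mu)$ and $\cE_{1/2}(\mu)$ are finite. Set $\lambda := \delta^{(2-t)/3}$, so that
\[ \delta/\lambda = (\lambda\delta^{t})^{1/2} = \delta^{\beta}. \]
Define the slab through $x$ and its tangential part by
\begin{align*}
S_{\theta}(x) &:= \{y : |\rho_{\theta}(y-x)| \leq \delta\},\\
P_{\theta}(x) &:= \{y \in S_{\theta}(x) : |\tilde\pi_{\theta}(y-x)| \leq \lambda|y-x|^{1/2}\}.
\end{align*}
Again, $y \in P_{\theta}(x)$ if and only if $x \in P_{\theta}(y)$. The set $H_{\delta}(x)$ of Lemma \ref{reduction} is contained in the union of
\begin{align*}
H'(x) &:= \{\theta \in I : \mu(S_{\theta}(x) \setminus P_{\theta}(x)) > \delta^{\sigma}/2\},\\
H''(x) &:= \{\theta \in I : \mu(P_{\theta}(x)) > \delta^{\sigma}/2\}.
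\end{align*}
The first set is controlled by a sublevel set estimate.

\begin{lemma}\label{transversal}
For $v \in \R^{3}$ and $a > 0$, the set
\[ E := \{\theta \in I : |\rho_{\theta}(v)| \leq \delta \text{ and } |\tilde\pi_{\theta}(v)| > a\} \]
has length $\lesssim \delta/a$.
\end{lemma}

\begin{proof}
We may assume that $E \neq \emptyset$ and that $a \geq C\delta$ for a large constant $C$. Put $f = v \cdot \gamma$. Since $|\tilde\pi_{\theta}(v)| \lesssim |f(\theta)| + |f'(\theta)|$, we have $|f'| \gtrsim a$ on $E$. Moreover, $\min_{I}|f| \leq \delta \leq |v|/C$, so Lemma \ref{chord}(iii) shows that $f'$ or $f''$ has no zeros in $I$. Thus $f$ takes each value at most twice, and $a|E| \lesssim \int_{E}|f'| \leq 4\delta$.
\end{proof}

Apply the lemma with $v = y-x$ and $a = \lambda|y-x|^{1/2}$. By Chebyshev's inequality and Fubini's theorem,
\begin{equation}\label{firstSet}
\int |H'(x)| \, d\mu x \lesssim \delta^{-\sigma} \cdot \frac{\delta}{\lambda} \, \cE_{1/2}(\mu) \lesssim \delta^{\beta - \sigma}.
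\end{equation}

We turn to $H''(x)$. For distinct $\theta,\phi \in I$, write
\begin{align*}
M(x) &:= \mu(\{x' : |\rho_{\theta}(x-x')| \leq 2\delta \text{ and } |\rho_{\phi}(x-x')| \leq 2\delta\}),\\
D(\theta,\phi) &:= \int M \, d\mu,\\
A(\theta,\phi) &:= (\mu \times \mu)(\{(y,z) : P_{\theta}(y) \cap P_{\phi}(z) \neq \emptyset\}).
\end{align*}
The function $M$ is positive on $\spt\mu$, and $M \geq \mu(W)$ on every set $W$ of the form $P_{\theta}(y) \cap P_{\phi}(z)$. Therefore
\[ \int \frac{\mu(P_{\theta}(x)) \, \mu(P_{\phi}(x))}{M(x)} \, d\mu x = \iint \int_{P_{\theta}(y) \cap P_{\phi}(z)} \frac{d\mu x}{M(x)} \, d\mu y \, d\mu z \leq A(\theta,\phi). \]
The Cauchy--Schwarz inequality now gives the following substitute for \eqref{twoTubes}:
\begin{equation}\label{CS}
\int [\mu(P_{\theta}(x)) \, \mu(P_{\phi}(x))]^{1/2} \, d\mu x \leq [A(\theta,\phi)D(\theta,\phi)]^{1/2}.
\end{equation}
Each of $D$ and $A$ is estimated by one application of the chord lemma.

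If a pair $(x,x')$ contributes to $D(\theta,\phi)$, then $w = x-x'$ satisfies
\[ |w \times (\gamma(\theta) \times \gamma(\phi))| = |(w \cdot \gamma(\phi))\gamma(\theta) - (w \cdot \gamma(\theta))\gamma(\phi)| \leq 4\delta. \]
So $|\theta - \phi|^{t} \lesssim \delta^{t}|w \times n(\theta,\phi)|^{-t}$. Since $t < 2$, we have $\int_{S^{2}}|w \times e|^{-t} \, d\cH^{2}e \lesssim |w|^{-t}$, and Lemma \ref{chord}(ii) yields
\begin{equation}\label{Dbound}
\iint_{I^{2}} |\theta - \phi|^{t+1}D(\theta,\phi) \, d\theta \, d\phi \lesssim \delta^{t}\cE_{t}(\mu) \lesssim \delta^{t}.
\end{equation}

Next, suppose that a pair $(y,z)$ contributes to $A(\theta,\phi)$. We may assume that $v := y-z \neq 0$, as $\mu$ has no atoms. Pick $x \in P_{\theta}(y) \cap P_{\phi}(z)$, and put
\[ R := \max\{|x-y|,|x-z|\}, \qquad h := 2\lambda R^{1/2}. \]
Then $|\tilde\pi_{\theta}(x-y)| + |\tilde\pi_{\phi}(x-z)| \leq h$, and consequently
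\[ |v \cdot \tilde n(\theta,\phi)| \leq \min\{|v|,h\} \quad \text{and} \quad |\theta - \phi|R \lesssim \max\{|v|,h\}. \]
The first bound holds because $\tilde n(\theta,\phi)$ is orthogonal to $\eta(\theta)$ and $\eta(\phi)$. The second is \eqref{angle} for $\tilde\pi_{\theta}$ and $\tilde\pi_{\phi}$, applied to the longer of $x-y$ and $x-z$; these two vectors differ by $v$. Multiply the second bound by the square of the first, and divide by $R$:
\[ |\theta - \phi| \, |v \cdot \tilde n(\theta,\phi)|^{2} \lesssim |v|h^{2}/R = 4\lambda^{2}|v|. \]
Since $|I| \leq 1$, this means that
\[ |\theta - \phi| \lesssim g_{v}(\tilde n(\theta,\phi)), \quad \text{where} \quad g_{v}(e) := \min\left\{1,\frac{\lambda^{2}|v|}{(v \cdot e)^{2}}\right\}. \]
By \eqref{archimedes}, $\int_{S^{2}} g_{v} \, d\cH^{2} \leq 8\pi\lambda|v|^{-1/2}$. So Lemma \ref{chord}(ii), applied to $\eta$, yields
\begin{equation}\label{Abound}
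\iint_{I^{2}} |\theta - \phi|^{2}A(\theta,\phi) \, d\theta \, d\phi \lesssim \lambda \, \cE_{1/2}(\mu) \lesssim \lambda.
\end{equation}

Finally, multiply \eqref{CS} by $|\theta - \phi|^{3}$ and integrate over $I^{2}$. This weight is no larger than those in \eqref{Dbound} and \eqref{Abound}. Using \eqref{spread} on the left and Cauchy--Schwarz on the right, we obtain
\[ \delta^{\sigma}\int |H''(x)|^{5} \, d\mu x \lesssim (\lambda\delta^{t})^{1/2} = \delta^{\beta}. \]
Together with \eqref{firstSet} and H\"older's inequality, this shows that $\int |H_{\delta}(x)| \, d\mu x \lesssim \delta^{(\beta - \sigma)/5}$. By Lemma \ref{reduction}, $\dim \rho_{\theta}(B) \geq \sigma$ for almost every $\theta \in I$. Let $t \nearrow \min\{s,2\}$ and $\sigma \nearrow \min\{(1+s)/3,1\}$ along a sequence.
\end{proof}

\appendix

\section{Proof of the chord lemma}\label{appendix}

\begin{proof}[Proof of Lemma \ref{chord}]
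By continuity, $I$ can be chosen so short that
\begin{equation}\label{mixed}
|\det(\gamma(\theta_{0}),\dot\gamma(\theta_{1}),\ddot\gamma(\theta_{2}))| \sim 1, \qquad \theta_{0},\theta_{1},\theta_{2} \in I.
\end{equation}
These matrices then have uniformly bounded inverses, which is (iii).

Write $N := \gamma(\theta) \times \gamma(\phi)$ and $\Delta(\theta,\phi) := \det(\gamma(\theta),\dot\gamma(\theta),\gamma(\phi))$. Expand the scalar functions $N \cdot \ddot\gamma(\theta)$ and $\Delta(\theta,\phi)$ in $\phi$ around $\theta$. For some $\xi,\xi' \in I$,
\begin{align*}
N \cdot \ddot\gamma(\theta) &= (\phi - \theta)\det(\gamma(\theta),\dot\gamma(\xi),\ddot\gamma(\theta)),\\
\Delta(\theta,\phi) &= \tfrac{1}{2}(\phi - \theta)^{2}\det(\gamma(\theta),\dot\gamma(\theta),\ddot\gamma(\xi')).
\end{align*}
By \eqref{mixed}, $|N| \gtrsim |\theta - \phi|$ and $|\Delta(\theta,\phi)| \sim |\theta - \phi|^{2}$. Also $|N| \lesssim |\theta - \phi|$, since $\gamma$ is Lipschitz on $I$. This proves (i).

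By \eqref{cross}, $N \times \partial_{\phi}N = \Delta(\phi,\theta)\gamma(\theta)$, while $\gamma(\theta) \cdot \partial_{\theta}N = \Delta(\theta,\phi)$. So, off the diagonal, the map $n = N/|N|$ has Jacobian
\[ \frac{|\det(N,\partial_{\theta}N,\partial_{\phi}N)|}{|N|^{3}} = \frac{|\Delta(\theta,\phi)\Delta(\phi,\theta)|}{|N|^{3}} \sim |\theta - \phi|. \]
If $n(\theta,\phi) = e$, then $\theta$ and $\phi$ are distinct zeros of $e \cdot \gamma$. By (iii) and Rolle's theorem, this function has at most two zeros in $I$. Hence $n$ is at most two-to-one, and (ii) follows from the area formula.
\end{proof}

\end{document}
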